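# A short proof of the symmetrization inequalities for empirical dual volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paouris, Pivovarov and Simanjuntak showed that the integer moments of their empirical dual volumes increase under Steiner symmetrization, and they recovered Busemann's intersection inequality as a limit. Their proof rests on a randomized Blaschke–Santaló inequality for Gaussian measure. We give a short proof whose only geometric input is the Brunn–Minkowski inequality. The idea is to freeze one column of the Gaussian matrix, which makes the slab constraints convex in the other columns and the heights of the sample points jointly. The limit formula follows from one change of variable.

## 1. The theorem

Write $|\cdot|$ for Lebesgue measure, $\|\cdot\|$ for the Euclidean norm, and $\omega_n$ for the volume of the unit ball $B_2^n$. For a nonempty compact set $K$, let $K^*$ be the closed centered ball of the same measure (an interval in dimension one), and put $\emptyset^*=\emptyset$.

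Given $u\in S^{n-1}$, the fibers of $K\subset\mathbb R^n$ are $K_y=\{s\in\mathbb R:y+su\in K\}$ for $y\in u^\perp$. The Steiner symmetral $S_uK$ is the compact set with fibers $(K_y)^*$. It has the same volume as $K$.

Fix $n\ge2$, $1\le m\le n$ and $\ell=n-m$. Let $G$ be an $m\times n$ matrix with independent standard normal entries. For $t>0$ put
$$H=H_{G,t}=\{x\in\mathbb R^n: Gx\in[-t,t]^m\}.$$
Let $X_1,X_2,\dots$ be independent uniform points of $K$, independent of $G$, and set
$$Z_N(K)=\frac{|K|}{N}\sum_{i=1}^N\mathbf 1_H(X_i).$$
The empirical dual volumes of [PPS] are the random variables
$$\widetilde V_{\ell,t,N}(K,q)=\frac{\omega_n}{\omega_\ell}\big(\mathbb E_G Z_N(K)^q\big)^{1/q},\qquad \widetilde V_{\ell,t,N}(K)=\widetilde V_{\ell,t,N}(K,1).$$
For $m=1$ one also defines
$$\widetilde\Phi_{t,N}(K)=\big(\mathbb E_GZ_N(K)^n\big)^{1/n},\qquad \widetilde\Phi(K)=\Big(\int_{S^{n-1}}|K\cap\theta^\perp|^n\,d\theta\Big)^{1/n},$$
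where $d\theta$ is the uniform probability measure.

We write $\xi\prec\eta$ if $\mathbb P(\xi>s)\le\mathbb P(\eta>s)$ for all $s$. A star body is a compact star-shaped set with positive continuous radial function.

**Theorem.** *Let $K\subset\mathbb R^n$ be compact with $|K|>0$. Let $u\in S^{n-1}$, $t>0$ and $N,q\in\mathbb N$.*

**(a)** $\ \widetilde V_{\ell,t,N}(K)\prec\widetilde V_{\ell,t,N}(S_uK)\prec\widetilde V_{\ell,t,N}(K^*)$.

**(b)** $\ \mathbb E\,\widetilde V_{\ell,t,N}(K,q)^q\le\mathbb E\,\widetilde V_{\ell,t,N}(S_uK,q)^q\le\mathbb E\,\widetilde V_{\ell,t,N}(K^*,q)^q$.

*In particular, taking $m=1$ and $q=n$, the same inequalities hold for $\mathbb E\,\widetilde\Phi_{t,N}^{\,n}$.*

**(c)** *If $K$ is a star body and $c_n=n\omega_n/(2\pi)^{n/2}$, then*
$$\lim_{t\to0^+}\lim_{N\to\infty}\frac{\mathbb E\big[\widetilde\Phi_{t,N}(K)^n\big]}{c_n(2t)^n\ln(1/t)}=\widetilde\Phi(K)^n .$$
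*The same holds with $\big(\mathbb E\,\widetilde\Phi_{t,N}(K)\big)^n$ in the numerator.*

Together, (b) and (c) give Busemann's intersection inequality $\widetilde\Phi(K)\le\widetilde\Phi(K^*)$ [Bus].

The theorem contains Theorems 1.2, 1.3 and 1.4 of [PPS], which are stated for star bodies. The limit displayed in their Theorem 1.4 omits the exponent $n$ on $\widetilde\Phi_{t,N}$ and $\widetilde\Phi$. This is a misprint: the printed quotient tends to infinity, and their Proposition 5.1 has the normalization used in (c).

### The previous proof

To my knowledge, the only earlier proof is the one in [PPS]. Other proofs of Busemann's inequality by Steiner symmetrization appear in [APPS] and [MSY], but they concern different functionals.

For the central statement (b), [PPS] first integrates out $G$. This produces the Gaussian measure of the polar of a random polytope, to which they apply the randomized Blaschke–Santaló inequality of Cordero-Erausquin, Fradelizi, Paouris and Pivovarov. The proof of that inequality [CFPP, §§2–4] uses, in turn:

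1. the Borell–Brascamp–Lieb inequality;
2. the Ball–Bobkov convexity theorem;
3. a Busemann-type convexity theorem for measures;
4. an extension of the Campi–Gronchi theorem on polars of shadow systems;
5. Christ's form of the Rogers–Brascamp–Lieb–Luttinger inequality.

For (c), [PPS, §5] truncates the Gaussian vector, proves three lemmas, and constructs an $n$-dimensional approximate identity.

### What is new

We prove (b) conditionally on the column $Gu$. This removes polar bodies and steps 1–4 altogether. The part of step 5 that is still needed is proved below in three short paragraphs. We prove (c) by substituting $r=t^v$ in a one-dimensional integral.

Several ingredients are classical. Lemma 1 is a case of the inequality of [Rog, BLL, Chr]. Its proof is the sliding argument of [Rog, BLL], and its first step is Anderson's argument [And]. Lemma 2 follows an idea in [BLL]. Freezing $Gu$ is analogous to slicing the polar body at a fixed height, as Meyer and Pajor do [MP]. Part (a) was already elementary in [PPS], and our argument for it is essentially theirs.

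Beyond basic measure theory and probability, we use only the Brunn–Minkowski inequality [Gar]. For nonempty compact convex $P,Q\subset\mathbb R^D$ and $0\le\alpha\le1$, it states that
$$|\alpha P+(1-\alpha)Q|^{1/D}\ge\alpha|P|^{1/D}+(1-\alpha)|Q|^{1/D}.$$
We need only the case $Q=-P$:
$$|\alpha P+(1-\alpha)(-P)|\ge|P|.\tag{1}$$

## 2. Two elementary lemmas

**Lemma 1.** *Let $C\subset\mathbb R^d\times\mathbb R^k$ be closed and convex, with $C=-C$ and with bounded projection to $\mathbb R^d$. For compact $A_1,\dots,A_k\subset\mathbb R$ put*
$$\mu_C(A_1,\dots,A_k)=\big|C\cap(\mathbb R^d\times A_1\times\dots\times A_k)\big|.$$
*Then $\mu_C(A_1,\dots,A_k)\le\mu_C(A_1^*,\dots,A_k^*)$.*

*Proof.* We may assume that no $A_i$ is empty.

*Intervals.* For a compact interval $I$ with center $c$ and for $\lambda\in[0,1]$, the interval $I^\lambda=\frac{1+\lambda}2I+\frac{1-\lambda}2(-I)$ is the translate of $I$ with center $\lambda c$. Let $P=C\cap(\mathbb R^d\times I_1\times\dots\times I_k)$. Since $C$ is convex and symmetric,
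$$\tfrac{1+\lambda}2P+\tfrac{1-\lambda}2(-P)\subset C\cap(\mathbb R^d\times I_1^\lambda\times\dots\times I_k^\lambda).$$
Hence, by (1),
$$\mu_C(I_1,\dots,I_k)\le\mu_C(I_1^\lambda,\dots,I_k^\lambda).\tag{2}$$

*Finite unions of disjoint compact intervals.* We use induction on the total number of intervals. If each $A_i$ is a single interval, take $\lambda=0$ in (2). Otherwise replace every interval $I$ of every $A_i$ by $I^\lambda$, and lower $\lambda$ from $1$ until two intervals of the same $A_i$ first touch. This must happen, because every $I^0$ contains $0$. At that moment the intervals of each $A_i$ overlap only in endpoints. So the lengths $|A_i|$ are unchanged, and summing (2) over all choices of one interval from each $A_i$ shows that $\mu_C$ has not decreased. Merge the touching intervals and apply the induction hypothesis.

*Compact sets.* The set $A_{i,\varepsilon}=A_i+[-\varepsilon,\varepsilon]$ is a finite union of compact intervals containing $A_i$. Therefore $\mu_C(A_1,\dots,A_k)\le\mu_C(A_{1,\varepsilon}^*,\dots,A_{k,\varepsilon}^*)$. As $\varepsilon\downarrow0$, the intervals $A_{i,\varepsilon}^*$ decrease to $A_i^*$, and the lemma follows. ∎

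**Lemma 2.** *Let $K\subset\mathbb R^n$ be compact.*

*(i) $|K\cap B|\le|S_uK\cap B|$ for every centered ball $B$.*

*(ii) Finitely many Steiner symmetrizations of $K$ make $\delta(K):=|K\setminus K^*|$ arbitrarily small.*

*Proof.* Put $E=K\setminus B$ and $F=B\setminus K$. On each fiber,
$$|(K_y)^*\cap B_y|=\min(|K_y|,|B_y|)=|K_y\cap B_y|+\min(|E_y|,|F_y|).\tag{3}$$
Integrating over $y$ gives (i).

For (ii), take $B=K^*$, so that $|E|=|F|=\delta(K)$. Choose $R$ with $K\subset RB_2^n$, and let $\kappa=1/|2RB_2^n|$. The function $v\mapsto|E\cap(F+v)|$ has integral $\delta(K)^2$ and vanishes outside $2RB_2^n$. It is therefore at least $\kappa\,\delta(K)^2$ at some $v\ne0$.

In the direction $u=v/\|v\|$, the fibers of $E\cap(F+v)$ have length at most $\min(|E_y|,|F_y|)$. Integrating (3) now gives
$$\delta(S_uK)\le\delta(K)-\kappa\,\delta(K)^2.$$
Since $S_uK\subset RB_2^n$, we may iterate with the same $\kappa$. The resulting values of $\delta$ tend to $0$. ∎

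## 3. The inequalities

### Proof of (b)

For $k\in\mathbb N$, put
$$M_k(K)=\mathbb E_G|K\cap H|^k=\int_{K^k}\mathbb P_G(x_1,\dots,x_k\in H)\,dx_1\cdots dx_k .$$
Expand $\big(\sum_i\mathbf 1_H(X_i)\big)^q$. A term with exactly $k$ distinct indices has expectation $M_k(K)/|K|^k$. Since $K$, $S_uK$ and $K^*$ have equal volume, it suffices to prove
$$M_k(K)\le M_k(S_uK)\le M_k(K^*)\qquad(k\in\mathbb N).\tag{4}$$

By rotation invariance of $G$, assume $u=e_n$. Write $G=(h\mid a)$, where $a\in\mathbb R^m$ is the last column and $h\in\mathbb R^d$, $d=m(n-1)$, is the remaining block. For $x_i=(y_i,s_i)$ we have $Gx_i=hy_i+s_ia$.

**Fix $a$ and $y=(y_1,\dots,y_k)$. Then each $Gx_i$ is linear in $(h,s)$.** Consequently, for every $r>0$, the set
$$C(a,y,r)=\big\{(h,s)\in\mathbb R^d\times\mathbb R^k:\ \|h\|\le r,\ \ hy_i+s_ia\in[-t,t]^m\text{ for all }i\big\}$$
is closed, convex and symmetric. It does not depend on $K$.

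The block $h$ is independent of $a$, and
$$e^{-\|h\|^2/2}=\int_0^\infty\mathbf 1_{\{\|h\|\le r\}}\,re^{-r^2/2}\,dr.$$
So Tonelli's theorem gives
$$M_k(K)=(2\pi)^{-d/2}\,\mathbb E_a\int_0^\infty\!\!\int_{(\mathbb R^{n-1})^k}\mu_{C(a,y,r)}(K_{y_1},\dots,K_{y_k})\,dy\;re^{-r^2/2}\,dr .$$
By Lemma 1, replacing each fiber $K_{y_i}$ by $(K_{y_i})^*$ does not decrease the integrand. This proves the first inequality in (4).

For the second, Lemma 2(ii) provides iterated symmetrals $L_j$ of $S_uK$ with $\delta(L_j)\to0$. For every $G$, the volumes $|L_j\cap H|$ and $|K^*\cap H|$ are at most $|K|$ and differ by at most $\delta(L_j)$. Hence $M_k(S_uK)\le M_k(L_j)\to M_k(K^*)$. ∎

### Proof of (a)

The vector $Gx$ has the law of $\|x\|\xi$, with $\xi$ standard normal in $\mathbb R^m$. Thus $\mathbb P_G(x\in H)=p(\|x\|)$ for a nonincreasing function $p$, and
$$\widetilde V_{\ell,t,N}(K)=\frac{\omega_n|K|}{\omega_\ell N}\sum_{i=1}^Np(\|X_i\|).$$
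For every centered ball $B$, Lemma 2(i) gives
$$|K\cap B|\le|S_uK\cap B|\le\min(|K|,|B|)=|K^*\cap B|.$$
So the distribution function of $\|X_i\|$ increases as we pass from $K$ to $S_uK$ to $K^*$.

Generate the three samples of radii from the same $N$ independent uniform variables, using inverse distribution functions. Each radius can then only decrease from one set to the next, so the sum can only increase. ∎

## 4. The limit

### Proof of (c)

Here $m=1$. Given $G$, the law of large numbers shows that $Z_N(K)\to|K\cap H|$ almost surely. Since $0\le Z_N(K)\le|K|$, Fubini's theorem and bounded convergence give $\widetilde\Phi_{t,N}(K)\to M_n(K)^{1/n}$ almost surely and boundedly. Both versions of the numerator in (c) therefore tend to $M_n(K)$ as $N\to\infty$.

For $s>0$, let $H_{\theta,s}=\{x:|\langle x,\theta\rangle|\le s\}$ and put
$$f(s)=\int_{S^{n-1}}\Big(\frac{|K\cap H_{\theta,s}|}{2s}\Big)^nd\theta=\int_{S^{n-1}}\Big(\frac12\int_{-1}^1\int_{\theta^\perp}\mathbf 1_K(y+sw\theta)\,dy\,dw\Big)^nd\theta .$$
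Because $K$ is bounded, $f$ is bounded. Also $f(s)\le(|K|/(2s))^n$. Hence $f(s)\le b\min(1,1/s)$ for some constant $b$.

The boundary of a star body meets each ray from the origin exactly once, so $\partial K\cap\theta^\perp$ is a null set in $\theta^\perp$. Dominated convergence then gives $f(s)\to\widetilde\Phi(K)^n$ as $s\to0^+$.

Let $t\le1/e$. Use polar coordinates $G=r\theta$, and then substitute $r=t^v$:
$$\frac{M_n(K)}{c_n(2t)^n\ln(1/t)}=\frac1{\ln(1/t)}\int_0^\infty f(t/r)\,e^{-r^2/2}\,\frac{dr}r=\int_{-\infty}^\infty f(t^{1-v})\,e^{-t^{2v}/2}\,dv .$$
As $t\to0^+$, the last integrand tends to $\widetilde\Phi(K)^n$ for $0<v<1$, and to $0$ for $v<0$ and for $v>1$.

The integrand is at most $b\,e^{1-|v|}$. For $v\ge0$ this follows from $\min(1,t^{v-1})\le e^{1-v}$, and for $v<0$ it follows from $t^{2v}\ge e^{2|v|}\ge2|v|$. By dominated convergence, the integral tends to $\widetilde\Phi(K)^n$. ∎

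## 5. Two remarks

**Other windows.** The proofs of (a) and (b) are unchanged if $[-t,t]^m$ is replaced by any closed convex origin-symmetric subset of $\mathbb R^m$, such as a Euclidean ball. The proof in [PPS] factors over the rows of $G$, and so uses the product structure of the cube.

**Densities.** The concluding remarks of [PPS] state the comparison in (b) for samples from a density $\varphi$ and from its symmetric decreasing rearrangement $\varphi^*$. This also follows from our argument.

The proof of (4) applies to $\mathbb E\prod_{i=1}^k|K_i\cap H|$ with different compact sets $K_i$, all symmetrized in the same directions. By Lemma 2(i), no symmetrization increases any $\delta(K_i)$, so Lemma 2(ii) can be applied to the sets one after another. This gives
$$\mathbb E\prod_{i=1}^k|K_i\cap H|\le\mathbb E\prod_{i=1}^k|K_i^*\cap H|.$$
Inner regularity extends this to measurable sets of finite measure. Integrating over the level sets of $\varphi$ yields $\mathbb E\big(\int_H\varphi\big)^k\le\mathbb E\big(\int_H\varphi^*\big)^k$, and the expansion at the start of Section 3 completes the proof.
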